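# Norms, scalar products and spin form factors of the periodic XYZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the scalar product of an on-shell and an off-shell Bethe vector of the periodic eight-vertex model with no undetermined factor. This proves the conjectures on which the formula of Slavnov, Zabrodin and Zotov depends, and removes the restriction to rational anisotropy. We then show that the finite-size form factors of $\sigma^x,\sigma^y,\sigma^z$ are single determinants of size $N/2$, where $N$ is the number of sites. Such formulas were previously available only at the free-fermion point.

## 1. Known results and what is new

Baxter [1] and Takhtajan and Faddeev [2] constructed eigenvectors of the eight-vertex model as Fourier sums. Fujii and Wadati [3] computed the diagonal part of the double sum giving the norm, but not the norm itself.

For rational anisotropy $\eta$, Slavnov, Zabrodin and Zotov [4] wrote the on-shell/off-shell scalar product as $\phi_1\phi_2$ times a determinant. They conjectured $\phi_1$, and also the dependence of the eigenvectors on the gauge parameters. The factor $\phi_2$, and hence the norm, remained unknown, apart from a formula for two sites inferred from computer calculations.

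Kulkarni and Slavnov [5] found that the usual route from [4] to form factors needs further scalar products. They computed these, and the form factors, at the free-fermion point $\eta=1/2$. Determinant formulas are also known for the XXZ chain [6], the cyclic SOS model [7], and the open XYZ chain with constrained boundary fields [8]. The recent paper [9] treats the spectrum of the periodic chain at generic $\eta$, but not matrix elements.

To my knowledge, the following results are new.

* **Theorem 1** gives the scalar product and the norm completely. It proves the conjectures just mentioned and determines $\phi_2$.
* **Theorem 2** gives the form factors of all three spin components as single determinants.

Both hold for every real non-integer $\eta$ and every complex $\eta$ outside a discrete set. The homogeneous chain is included.

Several ideas are borrowed. Replacing the Fourier sum by an integral is due to Felder and Varchenko [10]. Characterizing scalar products by linear equations is due to Belliard and Slavnov [11]. The relation between the points $\xi_k$ and $\xi_k-\eta$ appears in [4, Appendix A]. The expansion (3) below is the elliptic form of a device of Pronko and Stroganov [12], and the use of frozen configurations follows Korepin [13].

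## 2. Statements

### The model

We use the theta functions of [4]. Put $\theta=\theta_1(\cdot|\tau)$, $\Gamma=\mathbb Z+\tau\mathbb Z$, $\zeta=\theta'/\theta$, and
$$\Phi(z,r)=\frac{\theta'(0)\theta(z+r)}{\theta(z)\theta(r)},\quad |u|=\sum_j u_j,\quad \Delta(u)=\prod_{i<j}\theta(u_i-u_j),\quad [n]!=\prod_{j=1}^n\theta(j\eta).$$
Let $\Theta_k(s)$ be the space of entire functions with the same multipliers as $\theta(z-s)\theta(z)^{k-1}$ under $z\to z+1$ and $z\to z+\tau$. A nonzero element has $k$ zeros modulo $\Gamma$, and their sum is $s$ modulo $\Gamma$.

The chain has $N=2n$ sites. With $\theta_5=\theta_1$,
$$R(z)=\theta(\eta)\sum_{\alpha=0}^3\frac{\theta_{5-\alpha}(z+\eta/2)}{2\theta_{5-\alpha}(\eta/2)}\,\sigma_\alpha\otimes\sigma_\alpha,\qquad \mathcal T(z)=R_{01}(z-\xi_1)\cdots R_{0N}(z-\xi_N).$$
Put $T=\operatorname{tr}_0\mathcal T$, $T_\alpha=\operatorname{tr}_0(\sigma_\alpha\mathcal T)$, $U_\alpha=\sigma_\alpha^{\otimes N}$, and
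$$d(z)=\prod_k\theta(z-\xi_k),\qquad a(z)=d(z+\eta),\qquad \Xi=|\xi|-n\eta .$$

### Bethe vectors

Let $\varphi(z)=(-\theta_2(z|2\tau),\theta_3(z|2\tau))^{t}$. For $b\in\mathbb C^2$ let $b^\perp=(-b_2,b_1)$. Define
$$\omega(p)=\bigotimes_{k=1}^N\varphi(\xi_k-p+(k-1-n)\eta),\qquad \omega^*(p)=\bigotimes_{k=1}^N\varphi^\perp(\xi_k-p-(k-n)\eta),$$
$$B_j(z)=-\frac{\varphi^\perp(z-p-x+j\eta)\,\mathcal T(z)\,\varphi(z-p-x-j\eta)}{\theta(z-p)\theta(x-j\eta)\theta(x+j\eta)},$$
$$B^*_j(z)=\frac{\varphi^\perp(z-p+x-j\eta)\,\mathcal T(z)\,\varphi(z-p+x+j\eta)}{\theta(z-p)\theta(x-j\eta)\theta(x+j\eta)},$$
$$\Psi(u;x,p)=B_1(u_1)\cdots B_n(u_n)\,\omega(p-x),\qquad \Psi^*(u;x,p)=\omega^*(p+x)\,B_n^*(u_n)\cdots B_1^*(u_1).$$
The vectors $|\Psi^l\rangle$ and $\langle\Psi^l|$ of [4] are $(2/\theta_2(0))^n$ times $\Psi(u;x+l\eta,-y)$ and $\Psi^*(u;x+l\eta,-y)$, where $x,y$ are the gauge parameters of [4].

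Call $\eta$ **admissible** if $\eta\notin\mathbb Z$ and $j\eta\notin\Gamma\setminus\mathbb Z$ for $1\le j\le N+2$. We assume this throughout.

Choose a simple closed curve $\gamma$ going once around $\mathbb C/2\mathbb Z$ from left to right. We require that, for $|j|\le n+1$, the points $j\eta+l\tau+\mathbb Z$ lie below $\gamma$ if $l\le0$ and above it if $l\ge1$. For real $\eta$ a horizontal line will do. Put $\mathsf Mf=\frac12\int_\gamma f\,dx$ and
$$\Psi_\mu(u;p)=\mathsf M\big[e^{-i\pi\mu x}\Psi(u;x,p)\big],\qquad \Psi^*_\mu(u;p)=\mathsf M\big[e^{i\pi\mu x}\Psi^*(u;x,p)\big],\qquad\mu\in\mathbb Z.$$
These vectors are holomorphic in $u,p,\xi,\eta$.

### Bethe states

Let $\nu\in\mathbb Z$, and let $v\in\mathbb C^n$ be such that the $2n$ points $v_j,\,v_j+\eta$ are distinct modulo $\Gamma$. Put
$$q(z)=\prod_j\theta(z-v_j),\quad Q_v(z)=e^{-i\pi\nu z}q(z),\quad \Lambda_v(z)=\frac{a(z)Q_v(z-\eta)+d(z)Q_v(z+\eta)}{Q_v(z)}.$$
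We call $v$ a **Bethe state** if it satisfies the Bethe equations and the sum rule:
$$\mathfrak B_k:=e^{i\pi\nu\eta}a(v_k)q(v_k-\eta)+e^{-i\pi\nu\eta}d(v_k)q(v_k+\eta)=0\quad(1\le k\le n),\tag{1}$$
$$2|v|=\Xi+\nu\tau+m,\qquad m\in\mathbb Z.\tag{2}$$

Let $E(z)=d(z)/(Q_v(z)Q_v(z-\eta))$. Condition (2) says that $E$ is elliptic. Condition (1) says that its residues at $v_k$ and $v_k+\eta$ cancel. Together they are equivalent to
$$E(z)=c_v+\sum_j\rho_j\big(\zeta(z-v_j)-\zeta(z-v_j-\eta)\big).\tag{3}$$
This defines the constant $c_v$. For real $\eta$ it equals $\int_0^1E(z+z_0)\,dz$, for generic $z_0$. We also put
$$\mathcal N_v=e^{-i\pi\nu n\eta}\prod_jd(v_j)=e^{i\pi\nu n\eta}\prod_ja(v_j),$$
where the second equality comes from multiplying the equations (1).

Finally, define
$$\begin{aligned}h_i(z)={}&e^{i\pi\nu\eta}a(z)q(z-\eta)\big[\Phi(z-v_i,r)-\kappa\,\Phi(z-v_i-\eta,r)\big]\\&+e^{-i\pi\nu\eta}d(z)q(z+\eta)\big[\Phi(z-v_i,r)-\kappa^{-1}\Phi(z-v_i+\eta,r)\big],\end{aligned}$$
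$$D_v(u;r,\kappa)=\frac{\theta(r)\det[h_i(u_k)]}{\theta'(0)^{n+1}\Delta(u)\Delta(-v)},\qquad S_v(u)=\frac{\det[q(u_k)\,\partial\Lambda_v(u_k)/\partial v_i]}{\theta'(0)^n\Delta(u)\Delta(-v)}.$$
Thus $D_v(u;r,1)=rS_v(u)+O(r^2)$. At $u=v$ the numerator of $S_v$ is the Gaudin determinant $\det[\partial\mathfrak B_k/\partial v_i]$.

### Results

**Theorem 1.** Let $v$ be a Bethe state.

**(a)** We have $\Psi_\nu(v;p)=Q_v(p)|v\rangle$ and $\Psi^*_\nu(v;p)=Q_v(p)\langle v|$, where $|v\rangle$ and $\langle v|$ do not depend on $p$. On both, $T(z),U_3,U_1$ act as $\Lambda_v(z),(-1)^{n+\nu},(-1)^{n+m}$. Moreover,
$$\boxed{\langle v|v\rangle=c_v\,\mathcal N_v\,S_v(v)},\qquad \langle v|\omega(p)=[n]!\,c_v\,\mathcal N_v\,Q_v(p).$$

**(b)** For $u\in\mathbb C^n$, $k\in\mathbb Z$ and $r=|v|-|u|$, we have $\langle v|\Psi_{\nu+2k+1}(u;p)=0$ and
$$\langle v|\Psi_{\nu+2k}(u;p)=c_v\,\mathcal N_v\,Q_v(p)\,\frac{2\pi i\,D_v(u;r,e^{2\pi ik\eta})}{e^{2\pi i(r+k\tau)}-1}.$$

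**(c)** Let $\eta=2J/L$ with $J,L$ coprime, and put $L'=L/\gcd(2,L)$. The vectors of [4] are
$$\langle\Psi_\nu|=\sum_{l=0}^{L-1}e^{i\pi\nu l\eta}\langle\Psi^l|,\qquad |\Psi_\mu\rangle=\sum_{l=0}^{L-1}e^{-i\pi\mu l\eta}|\Psi^l\rangle.$$
Their scalar product vanishes unless $\mu-\nu\equiv2k\pmod L$ for some integer $k$. In that case
$$\langle\Psi_\nu(v)|\Psi_\mu(u)\rangle=\frac{2^NL^2}{\theta_2(0)^N}\,c_v\mathcal N_vQ_v(-y)^2\,e^{2\pi ikx}\,\Phi(L'x,r+k\tau\,|\,L'\tau)\,D_v(u;r,e^{i\pi\eta(\mu-\nu)}),$$
where $\Phi(\cdot,\cdot|L'\tau)$ has modular parameter $L'\tau$. This is the formula of [4], with the conjectured $\phi_1$ and with
$$\phi_2=\frac{2^NL^2\,\theta_1'(0|L'\tau)}{\theta_2(0)^N\,\theta'(0)^{n+1}}\;c_v\,\mathcal N_v\,Q_v(-y)^2 .$$

**Theorem 2.** Let $v$ and $w$ be Bethe states of nonzero norm, with integers $(\nu,m)$ and $(\mu,m')$. Then $\langle w|T_\alpha(z)|v\rangle=0$ unless
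$$|w|-|v|\equiv\tfrac\tau2,\ \tfrac{1+\tau}2,\ \tfrac12\pmod\Gamma\qquad\text{for }\alpha=1,2,3\text{ respectively.}$$
If this condition holds, label the roots so that $Q_v(w_1)\ne0$. Then
$$\boxed{\langle w|T_\alpha(z)|v\rangle=2g_\alpha\,c_w\mathcal N_v\,\frac{e^{i\pi(\mu-\nu)(z-w_1)}\,a(w_1)\,Q_w(w_1-\eta)}{\theta(|w|-|v|)\,\theta(z-w_1)\,Q_v(w_1)}\;S_v(z,w_2,\dots,w_n)}$$
where $(g_1,g_2,g_3)=(-\theta_4(0)^2,\ i\theta_3(0)^2,\ \theta_2(0)^2)$.

Suppose that no difference $\xi_k-\xi_l$ lies in $\eta+\Gamma$, as in the homogeneous chain. The solution of the quantum inverse problem ([14], in the form given in [4, §6]) then turns Theorem 2 into the spin form factors:
$$\langle w|\sigma_\alpha^{(j)}|v\rangle=\frac{\prod_{k<j}\Lambda_v(\xi_k)}{\prod_{k\le j}\Lambda_w(\xi_k)}\,\langle w|T_\alpha(\xi_j)|v\rangle .$$

## 3. Algebraic identities

### Standard facts

We recall facts from [2] and [4, §§2–3] in our notation. The matrix $R_{12}=R_{21}$ satisfies the Yang–Baxter equation and commutes with $\sigma_\alpha\otimes\sigma_\alpha$. With $\mathsf P$ the permutation, $R(0)=\theta(\eta)\mathsf P$ and $R(-\eta)=\theta(\eta)(\mathsf P-1)$. With the Pauli matrices acting in either one of the two factors,
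$$R(z+1)=-\sigma_3R(z)\sigma_3,\qquad R(z+\tau)=-e^{-i\pi(2z+\eta+\tau)}\sigma_1R(z)\sigma_1 .$$
The function $\varphi$ is even, and
$$\varphi(z+1)=-\sigma_3\varphi(z),\quad\varphi(z+\tau)=-e^{-i\pi(z+\tau/2)}\sigma_1\varphi(z),\quad\varphi^\perp(s)\varphi(t)=\theta(\tfrac{s-t}2)\theta(\tfrac{s+t}2).$$
With $R=R_{12}(s-t)$, Baxter's propagation rules read
$$R\,\varphi(s+\eta)\otimes\varphi(t)=\theta(s-t+\eta)\,\varphi(s)\otimes\varphi(t+\eta),\tag{4a}$$
$$\varphi^\perp(s+\eta)\otimes\varphi^\perp(t)\,R=\theta(s-t+\eta)\,\varphi^\perp(s)\otimes\varphi^\perp(t+\eta),\tag{4b}$$
$$\varphi^\perp(s)_1\,R\,\varphi(t)_2=\theta(s-t)\,\varphi^\perp(s+\eta)_1\,\varphi(t-\eta)_2,\tag{4c}$$
$$\varphi^\perp(t)_2\,R\,\varphi(s)_1=\theta(s-t)\,\varphi^\perp(t-\eta)_2\,\varphi(s+\eta)_1.\tag{4d}$$
Iterating (4a) and (4c) gives
$$\begin{aligned}\mathcal T(z)\,\varphi(z-p+n\eta)\otimes\omega(p)&=a(z)\,\varphi(z-p-n\eta)\otimes\omega(p-\eta),\\ \varphi^\perp(z-p-n\eta)\,\mathcal T(z)\,\omega(p)&=d(z)\,\varphi^\perp(z-p+n\eta)\otimes\omega(p+\eta).\end{aligned}\tag{5}$$

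The vectors $\Psi,\Psi^*$ are symmetric in $u$ and entire in $u$ and $p$. To a pair $(z,x)$ attach
$$X=\varphi(z-p+x),\qquad Y=\varphi(z-p-x),\qquad A(z;x)=\frac{Y^\perp\mathcal T(z)X}{Y^\perp X}.$$
Then $X^\perp Y=\theta(x)\theta(z-p)$ and $T(z)=A(z;x)+A(z;-x)$. The action formula [4, §3.2] is
$$\begin{aligned}A(z;x)\Psi(u;x)={}&a(z)\prod_l\frac{\theta(z-u_l-\eta)}{\theta(z-u_l)}\,\Psi(u;x+\eta)\\&+\frac{\theta(\eta)}{\theta'(0)}\sum_k\Phi(z-u_k,x+\eta)\,a(u_k)\prod_{l\ne k}\frac{\theta(u_k-u_l-\eta)}{\theta(u_k-u_l)}\,\Psi(u|_{u_k\to z};x+\eta).\end{aligned}\tag{6}$$
The formula for $A(z;-x)\Psi(u;x)$ is obtained by replacing $a$ by $d$ and each displayed $\eta$ by $-\eta$.

Assume (1) and put $\psi(x)=e^{-i\pi\nu x}\Psi(v;x,p)$. The sums over $k$ cancel in the combination
$$A(z;x-\eta)\psi(x-\eta)+A(z;-x-\eta)\psi(x+\eta)=\Lambda_v(z)\psi(x).\tag{7}$$
The mean $\mathsf M$ is invariant under $x\to x\pm\eta$ on 2-periodic functions with poles in $\{j\eta:|j|\le n\}+\Gamma$. Hence $T(z)\Psi_\nu(v;p)=\Lambda_v(z)\Psi_\nu(v;p)$.

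### Quasi-periodicity

The rules for $R$ and $\varphi$ show that $B_j(z)$, $0\le j\le n$, has the multipliers of $\Theta_N(\Xi+x)$ in $z$. They also give
$$B_j|_{x\to x+1}=-U_3B_jU_3,\qquad B_j|_{x\to x+\tau}=-e^{i\pi\tau+2\pi i(z-p+x)}U_1B_jU_1,\tag{8}$$
$$\Psi|_{x\to x+1}=(-1)^nU_3\Psi,\qquad\Psi|_{x\to x+\tau}=(-1)^ne^{i\pi(2|u|-\Xi)}U_1\Psi,\tag{9}$$
$$\Psi|_{p\to p+1}=U_3\Psi,\qquad\Psi|_{p\to p+\tau}=e^{i\pi(\Xi-Np-n\tau)}U_1\Psi.\tag{10}$$
The vector $\omega(p)$ also satisfies (10).

The adjoint for the form $b^\perp c$ sends $\sigma_\alpha$ to $-\sigma_\alpha$ for $\alpha\neq 0$, so it fixes $R$. Therefore $\Psi^*(u;x,p)$ equals $\Psi(u;-x,p)^\perp$ for the chain traversed in reverse order. The reflected curve $-\gamma$ separates the poles as $\gamma-\tau$ does. By (9), using it in place of $\gamma$ only multiplies $\Psi_\nu$ by $U_1$ and a nonzero constant independent of $p$. Thus the eigenvalue equation above, and the results of Section 4, pass from right vectors to left vectors.

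### Three identities

**Lemma 1.**

(i) At $x=-n\eta$, the vector $\Psi(u;x,p)\prod_{j=1}^n\theta(x+j\eta)$ equals $\omega(p)\prod_ja(u_j)$.

(ii) For $\xi\in\{\xi_1,\dots,\xi_N\}$ and $b,c,e,f\in\mathbb C^2$,
$$\big(b^\perp\mathcal T(\xi)e\big)\big(c^\perp\mathcal T(\xi-\eta)f\big)=(b^\perp c)\;T(\xi)\;e^\perp\mathcal T(\xi-\eta)f .$$

(iii) We have $\mathcal T(p)\,\varphi(x)\otimes\Psi(u;x,p)=a(p)\,\varphi(x)\otimes\Psi(u;x,p-\eta)$. Both $K(p)=\Psi(u;x,p)$ and $K(p)=\omega(p)$ satisfy
$$T(p)K(p)=a(p)K(p-\eta)+d(p)K(p+\eta).\tag{11}$$

*Proof.* (i) By (5), at $x=-n\eta$ the operator $\theta(x+j\eta)B_j(z)$ sends $\omega(p+j\eta)$ to $a(z)\,\omega(p+(j-1)\eta)$.

(ii) Call the auxiliary spaces $0$ and $0'$. By the Yang–Baxter equation, each product $R_{0l}(z)R_{0'l}(z-\eta)$ preserves the image of $\mathsf P_{00'}-1$. At a site with $\xi_l=\xi$ we have $z=0$, and this product is $\theta(\eta)^2(\mathsf P_{00'}-1)\mathsf P_{0l}$. So the image of $\mathcal T_0(\xi)\mathcal T_{0'}(\xi-\eta)$ is antisymmetric in $0,0'$.

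The left side of (ii) is therefore $(b^\perp c)G(e,f)$, with $G$ bilinear. Taking the trace over the space $0$ gives $G(c,f)=T(\xi)\,c^\perp\mathcal T(\xi-\eta)f$.

(iii) Let $V_j(p)=B_{j+1}(u_{j+1})\cdots B_n(u_n)\,\omega(p-x)$. We prove by descending induction that
$$\begin{aligned}\mathcal T(p)\,\varphi(x+j\eta)\otimes V_j(p)&=a(p)\,\varphi(x-j\eta)\otimes V_j(p-\eta),\\ \varphi^\perp(x-j\eta)\,\mathcal T(p)V_j(p)&=d(p)\,\varphi^\perp(x+j\eta)\otimes V_j(p+\eta).\end{aligned}$$
For $j=n$ this is (5). For the inductive step put $z=u_j$ and $s=z-p-x$, and let $b_j(p)$ be the numerator of $B_j(z)$. Apply
$$\mathcal T_{0'}(p)\mathcal T_0(z)R(z-p)=R(z-p)\mathcal T_0(z)\mathcal T_{0'}(p)$$
to $\varphi(s-j\eta+\eta)_0\,\varphi(-x-j\eta)_{0'}V_j(p)$, and contract with $\varphi^\perp(s+j\eta)_0$. Use (4a) on the left, and the induction hypothesis and (4c) on the right. The result is
$$\theta(z-p+\eta)\,\mathcal T(p)\varphi(x+(j-1)\eta)\otimes b_j(p)V_j(p)=\theta(z-p)\,a(p)\,\varphi(x-(j-1)\eta)\otimes b_j(p-\eta)V_j(p-\eta).$$
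This is the first identity for $j-1$.

For the second identity, place $R(p-z)\mathcal T_{0'}(p)\mathcal T_0(z)=\mathcal T_0(z)\mathcal T_{0'}(p)R(p-z)$ between $\varphi^\perp(s+j\eta-\eta)_0\,\varphi^\perp(j\eta-x)_{0'}$ and $\varphi(s-j\eta)_0V_j(p)$. Use (4b) on the left, and the hypothesis and (4c) on the right. The weights $\theta(p-z+\eta)$ and $\theta(p-z)$ again match the denominators of $B_j$.

At $j=0$ the two identities give the diagonal entries of $\mathcal T(p)\Psi$ in a basis beginning with $\varphi(x)$. Their sum is (11). For $\omega$, use (5) with $z=p$ in the same way. ∎

By (ii), $B_1(\xi)B_2(\xi-\eta)=0$. So $\Psi$ vanishes when $u$ contains both $\xi$ and $\xi-\eta$.

Now take $z=\xi-\eta$ and $u=(\xi,u')$, with $u'=(u_2,\dots,u_n)$, in (6) and its companion. Only the term $k=1$ of (6) survives:
$$T(\xi-\eta)\frac{\Psi(\xi,u';x)}{\theta(x)}+\beta(\xi)\frac{\Psi(\xi-\eta,u';x+\eta)}{\theta(x+\eta)}=0,\qquad\beta(\xi)=a(\xi)\prod_{l\ge2}\frac{\theta(\xi-u_l-\eta)}{\theta(\xi-u_l)}.\tag{12}$$

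## 4. Deformation and gauge dependence

Equation (3) can be read backwards. Given $\eta,\nu,v$ and $(c,\rho)\neq0$, the function $Q_v(z)Q_v(z-\eta)E(z)$ is a theta function of order $N$. Taking its zeros as the inhomogeneities makes $v$ a Bethe state. By Hurwitz's theorem, a small change of $(\eta,v,c,\rho)$ produces a small change of $\xi$, with the same $\nu$ and $m$.

Call a Bethe state **generic** if:

* $\eta$ is not a torsion point of $\mathbb C/\Gamma$;
* $c_v\ne0$;
* the points $\xi_k$, $\xi_k-\eta$, $v_j$ are all distinct modulo $\Gamma$.

Every Bethe state is a limit of generic ones. To see this, first make $\eta$ non-torsion and all $\rho_j\neq0$. The $\xi_k$ then form the fibre $E_0=-c$ of the nonconstant elliptic function $E_0=E-c$. Since $E_0$ is not $\eta$-periodic, only finitely many fibres contain a multiple point or two points differing by $\eta$. So it remains only to perturb $c$.

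**Lemma 2.** Let $\eta$ be non-torsion and assume (1). Assume also that either (2) fails or $c_v\neq0$. Let $K$ be an entire scalar function satisfying (11) with $T$ replaced by $\Lambda_v$, and (10) with $U_3,U_1$ replaced by signs $\epsilon_3,\epsilon_1$. Then $K$ is a constant multiple of $Q_v$. It is zero unless (2) holds, $\epsilon_3=(-1)^{n+\nu}$ and $\epsilon_1=(-1)^{n+m}$.

*Proof.* We use the following observation: an $\eta$-periodic meromorphic function with constant multipliers, the first being $\pm1$, is constant. Indeed, if it is nonzero, its divisor on $\mathbb C/\Gamma$ is $\eta$-invariant and hence empty. So it is a multiple of $e^{i\pi kz}$ with $k\in\mathbb Z$ and $k\eta\in2\mathbb Z$, which forces $k=0$.

Put $f=K/Q_v$ and $t=2|v|-\Xi-\nu\tau$. The multipliers of $f$ are $\epsilon_3(-1)^{n+\nu}$ and $\epsilon_1(-1)^ne^{-i\pi t}$. Those of $E$ are $1$ and $e^{-2\pi it}$.

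Since $K$ and $Q_v$ solve the same difference equation, $W=(f(z)-f(z-\eta))/E(z)$ is $\eta$-periodic, hence constant. Suppose $W\ne0$. Then $f$ and $E$ have the same multipliers, so $t\in\mathbb Z$ and $f$ is elliptic. Thus $f$ is a linear combination of $1$ and the $\zeta(z-v_j)$. This gives $c_v=0$, a contradiction.

Hence $W=0$ and $f$ is constant. Its multipliers give the last assertion. ∎

Apply Lemma 2 to the coordinates of $\Psi_\nu(v;p)$ in a joint eigenbasis of $U_1$ and $U_3$. This proves the first two sentences of Theorem 1(a) for generic states, and by continuity for all states. It also shows that $\Psi_\nu(v;p)=0$ if $\eta$ is non-torsion, (1) holds and (2) fails.

**Lemma 3.** Let $v$ be a Bethe state.

(i) If $\eta$ is non-torsion and $c_v=0$, then $\langle v|=0$.

(ii) If $\ell\ne0$ is an integer with $\ell\eta\in2\mathbb Z$, then $\Psi^*_{\nu+\ell}(v;p)=0$.

(iii) If $c_vS_v(v)\ne0$, then $v$ continues holomorphically to a Bethe state for all nearby $(\eta,\xi)$.

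*Proof.* For $\eta'$ near $\eta$ and small $\delta\ne0$, put
$$E'(z)=\sum_j\rho_j\big[\Phi(z-v_j,\delta)-e^{-2\pi i\ell\eta'}\Phi(z-v_j-\eta',\delta)\big].\tag{13}$$
Take the zeros of $Q_v(z)Q_v(z-\eta')E'(z)$ as inhomogeneities. When $E'$ is close to $E$, they can be chosen close to $\xi$. Then $(\nu+\ell,v)$ satisfies (1), while
$$2|v|-\Xi-(\nu+\ell)\tau=m+\delta-\ell\tau\notin\mathbb Z.$$
So $\Psi^*_{\nu+\ell}(v;p)=0$ for these parameters whenever $\eta'$ is non-torsion. It remains to arrange $E'\to E$, using $\Phi(z,\delta)=1/\delta+\zeta(z)+O(\delta)$.

For (i), take $\ell=0$, $\eta'=\eta$ and $\delta\to0$.

For (ii), we may assume by continuity that $c_v\sum_j\rho_j\ne0$. Let $\eta'\to\eta$ through non-torsion values, with $\delta=(1-e^{-2\pi i\ell\eta'})\sum_j\rho_j/c_v$.

For (iii), the implicit function theorem continues the solution of (1). If (2) fails at a nearby point, with a small defect $\delta$, then $E$ at that point has the form (13) with $\ell=0$. A sequence of such points tending to the given one would force $c_v=0$. ∎

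## 5. A uniqueness lemma

In this section $v$ is generic. By (1), $h_i$ is entire, and it lies in $\Theta_{N+n}(\Xi+|v|-r)$. Direct substitution gives
$$\Lambda_v(\xi-\eta)h_i(\xi)+\kappa e^{i\pi\nu\eta}a(\xi)h_i(\xi-\eta)=0\qquad(\xi=\xi_1,\dots,\xi_N).$$

The residue of the matrix $[h_i(u_k)]$ at $r\in\Gamma$ has rank at most one, so $D_v$ is entire in $r$. Also
$$h_i(z;r+\tau,\kappa)=e^{-2\pi i(z-v_i)}h_i(z;r,\kappa e^{2\pi i\eta}).$$
Hence the coefficient of $\kappa^j$ in $D_v$ is a theta function of order one in $r$:
$$D_v(u;r,\kappa)=\sum_{j=-n}^n\kappa^j\,\theta(r+|u|-|v|-j\eta)\,D_j(u).$$
Here $D_j$ does not depend on $r$, and it lies in $\Theta_N(\Xi-j\eta)$ in each variable. The relation for $h_i$ becomes
$$\Lambda_v(\xi-\eta)D_j(\xi,u')+e^{i\pi\nu\eta}\beta(\xi)D_{j-1}(\xi-\eta,u')=0.\tag{14}$$

For $r\notin\Gamma$ define
$$F_v(u;x)=\frac{e^{i\pi\nu x}}{\theta(x+r+|u|-|v|)}\sum_{j=-n}^n\Phi(x+j\eta,r)\,\theta(r+|u|-|v|-j\eta)\,D_j(u).$$
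Its residue at $x=-j\eta$ is $e^{-i\pi\nu j\eta}D_j(u)$. Frobenius' formula
$$\det[\Phi(z_k-v_i,r)]=\frac{\theta'(0)^n\,\theta(r+|z|-|v|)\,\Delta(z)\Delta(-v)}{\theta(r)\prod_{i,k}\theta(z_k-v_i)}$$
evaluates $D_{\pm n}$ and gives
$$\operatorname*{Res}_{x=-n\eta}F_v=\frac{(-1)^n}{\theta'(0)}\prod_ka(u_k),\qquad\operatorname*{Res}_{x=n\eta}F_v=\frac{(-1)^n}{\theta'(0)}\prod_kd(u_k).\tag{15}$$

Moving the contour by $-\tau$ gives the Fourier coefficients
$$\mathsf M\big[e^{-2\pi ikx}\Phi(x,r)\big]=\frac{2\pi i}{e^{2\pi i(r+k\tau)}-1}.\tag{16}$$
Consequently
$$\mathsf M\big[e^{-i\pi(\nu+2k)x}\theta(x+r+|u|-|v|)F_v(u;x)\big]=\frac{2\pi i\,D_v(u;r,e^{2\pi ik\eta})}{e^{2\pi i(r+k\tau)}-1}.\tag{17}$$

The next lemma yields both the scalar products and the form factors.

**Lemma 4.** Fix $u'$ with $a(u_l)d(u_l)\ne0$ for $l\ge2$, and write $u=(z,u')$. Suppose that $f(z,x)$ has these properties:

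1. $f(z,x)\,\theta(x)\prod_{|j|\le n}\theta(x+j\eta)$ is entire, and $f(\cdot,x)\in\Theta_N(\Xi+x)$.
2. $f(z,x+1)=-(-1)^\nu f(z,x)$ and $f(z,x+\tau)=-e^{i\pi(\nu+1)\tau+2\pi i(x+|u|-|v|)}f(z,x)$.
3. $\Lambda_v(\xi-\eta)f(\xi,x)+\beta(\xi)f(\xi-\eta,x+\eta)=0$ for $\xi=\xi_1,\dots,\xi_N$.

Then $f(z,x)=C\,F_v(u;x)$, with $C$ independent of $z,x,r$.

*Proof.* All $\beta(\xi_k)$ are nonzero, and $f$ is regular at $x=-(n+1)\eta$. By property 3, the residue of $f$ at $x=-n\eta$ vanishes at the $N$ points $z=\xi_k-\eta$. It lies in $\Theta_N(\Xi-n\eta)$, so it is a multiple of $a(z)$. By (15) it equals $C\operatorname{Res}_{x=-n\eta}F_v$ for some $C$.

Suppose that $f-CF_v$ is regular at $x=-j\eta$, where $-n<j\le n$. Suppose it has a pole at $x=-(j-1)\eta$. Its leading Laurent coefficient there lies in $\Theta_N(\Xi-(j-1)\eta)$. By property 3 and (14), this coefficient vanishes at the $N$ points $\xi_k-\eta$. But these points have sum $\Xi-n\eta\not\equiv\Xi-(j-1)\eta$, a contradiction. By induction, $f-CF_v$ is regular at all $x=-j\eta$ with $|j|\le n$.

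By property 2, the function $e^{-i\pi\nu x}\theta(x+r+|u|-|v|)(f-CF_v)$ has multipliers $1$ and $e^{-2\pi ir}$ in $x$. It is entire and $r\notin\Gamma$, so it vanishes. ∎

By Lemmas 1(iii) and 2, $\langle v|\omega(p)=[n]!\,Z_vQ_v(p)$ for a constant $Z_v$. The function $f=\langle v|\Psi(u;x,p)/\theta(x)$ satisfies the hypotheses of Lemma 4, by (9), (2) and (12). Lemma 1(i) and (15) determine $C$. Hence, for generic $u'$ and then by continuity for all $u$,
$$\langle v|\Psi(u;x,p)=Z_v\,Q_v(p)\,\theta(x)\,F_v(u;x).\tag{18}$$

## 6. The normalization, and the proof of Theorem 1

**Proposition 5.** For a generic Bethe state, $Z_v=c_v\mathcal N_v$.

*Proof.* Fix $v$ and a non-torsion $\eta$. For arbitrary $\xi$ put
$$G=\Psi^*(v;x,p')\,\omega(p),\qquad H=\mathsf M[e^{i\pi\nu x}G].$$
We must show that, whenever $v$ is a Bethe state,
$$H=[n]!\,c_v\mathcal N_vQ_v(p)Q_v(p').\tag{19}$$

*Step 1: dependence on $\xi$.* Let $l=k+1$, and let $\circ$ refer to the chain in which sites $k,l$ are traversed in the opposite order. Put $R_{kl}=R_{kl}(\xi_k-\xi_l)$. The Yang–Baxter equation and (4a), (4b) give
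$$\mathcal TR_{kl}=R_{kl}\mathcal T^\circ,\quad R_{kl}\omega^\circ=\theta(\xi_k-\xi_l+\eta)\,\omega,\quad\omega^*R_{kl}=\theta(\xi_k-\xi_l+\eta)\,\omega^{*\circ}.\tag{20}$$
So $G$ is symmetric in $\xi$. By the quasi-periodicity of $R$ and $\varphi$, as a function of each $\xi_k$,
$$G\in\Theta_{n+1}\Big(|v|+\tfrac12\big((n+1)\eta+p+p'+x\big)\Big).\tag{21}$$

The substitutions $(\xi_1,m)\to(\xi_1+1,m-1)$ and $(\xi_1,\nu)\to(\xi_1+\tau,\nu-1)$ multiply $E$ by constants, so they preserve Bethe states. The first multiplies both sides of (19) by $(-1)^{n+1}$. The second multiplies both sides by
$$(-1)^{n+1}\exp i\pi\big(2|v|+(n+1)(\eta-\tau-2\xi_1)+p+p'\big).$$
We may therefore assume $\nu=m=0$.

*Step 2: factorization.* Restrict to the hyperplane $|\xi|=2|v|+n\eta$. By symmetry and (21), for any $z_0$ the ratio $H/d(z_0)^{n+1}$ depends only on the divisor of $d$. It is therefore a function on the projective space of $\Theta_N(2|v|+n\eta)$, holomorphic where $d(z_0)\ne0$. Since $z_0$ is arbitrary, $H$ is a section of $\mathcal O(n+1)$, that is, a homogeneous polynomial of degree $n+1$ in $d$.

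By (3), the $d$ for which $v$ is a Bethe state form a linear subspace with coordinates $c,\rho_1,\dots,\rho_n$. On $c=0$ we have $H=0$, by Lemma 3(i).

On $\rho_j=0$ we have $d(v_j)=d(v_j+\eta)=0$, and we claim that $G=0$. By Step 1 we may take $\xi_1=v_j$ and $\xi_2=v_j+\eta$. By symmetry in $v$, we may let $B^*_n(v_j)$ act first on $\omega^*$. Its first two factors are
$$R_{01}(0)R_{02}(-\eta)=\theta(\eta)R_{12}(-\eta)\mathsf P_{01},$$
and $\omega^*R_{12}(-\eta)=0$ by (20).

Thus $H$ is a constant multiple of $c\rho_1\cdots\rho_n$. Since $d(v_j)$ is a fixed nonzero multiple of $\rho_j$, the ratio $Z_v/(c_v\mathcal N_v)$ does not depend on $(c,\rho)$. We compute it by letting generic states tend to the point
$$\xi_{n+j}=v_j,\qquad\xi_{n+1-j}=v_j+\eta\qquad(1\le j\le n),\tag{22}$$
where $c=1$ and $\rho=0$. Put $\Pi=\prod_jq(v_j-\eta)$. Let $\varepsilon_{kl}$ be the covector $b\otimes b'\mapsto b^\perp b'$ on sites $k,l$, and let $\varepsilon=\prod_j\varepsilon_{n+1-j,n+j}$.

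*Step 3: the left vector at (22).* Let $B_n^*(v_1)$ act first. The formulas for $R(0)$ and $R(-\eta)$ give
$$b^\perp_n\,e^\perp_{n+1}\,R_{0n}(-\eta)R_{0,n+1}(0)=\theta(\eta)^2\,(b\,e^\perp)_0\;\varepsilon_{n,n+1}.$$
In our case $b=\varphi(v_1-p-x+\eta)$ and $e=\varphi(v_1-p-x-\eta)$. The vector $b$ propagates to the left by (4d), and $e^\perp$ propagates to the right by (4b). The two boundary pairings are $\theta(x-n\eta)\theta(v_1-p)$ and $-\theta(x+n\eta)\theta(v_1-p)$.

The result is $\varepsilon_{n,n+1}$, tensored with the covector $\omega^*(p+x)$ of the remaining $N-2$ sites, times
$$\theta(\eta)^2\,\theta(p-v_1)\prod_{j>1}\theta(v_1-v_j-\eta)\theta(v_1-v_j+\eta).$$
The remaining operators act on the pair $n,n+1$ by the standard quantum determinant identity
$$\varepsilon_{n,n+1}R_{0n}(z-\eta)R_{0,n+1}(z)=\theta(z-\eta)\theta(z+\eta)\,\varepsilon_{n,n+1}.$$
By induction on $n$, $\Psi^*(v;x,p)=q(p)\Pi^2\varepsilon$. Hence $\langle v|\to\Pi^2\varepsilon$.

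*Step 4: a frozen right vector.* For arbitrary $\xi$ take $u_j=\xi_{n+j}$, and apply $B_n,\dots,B_1$ in turn. In $B_j(u_j)$, the $R$-matrix at site $n+j$ is $\theta(\eta)\mathsf P$, and (4a) applies at every other site. So $B_j(u_j)$ puts $\varphi(u_j-p-x-n\eta)$ at site $n+j$, adds $\eta$ to all other arguments, and contributes the factor $a(u_j)/\theta(x+j\eta)$. Therefore
$$\frac{\Psi(u;x,p)}{\prod_j a(u_j)}=\frac{\bigotimes_{k=1}^n\varphi(\xi_k-p+x+(k-1)\eta)\otimes\bigotimes_{j=1}^n\varphi(u_j-p-x-(n+1-j)\eta)}{\prod_j\theta(x+j\eta)}.$$
At (22), sites $n+1-j$ and $n+j$ pair to $\theta(x+(n+1-j)\eta)\theta(v_j-p)$. Hence
$$\langle v|\Psi(u;x,p)\Big/\prod_ja(u_j)\ \longrightarrow\ (-1)^n\Pi^2q(p).\tag{23}$$

*Step 5: comparison with (18).* For this choice of $u$ we have $d(u_k)=0$, so
$$h_i(u_k)/a(u_k)=q(u_k-\eta)\big[\Phi(u_k-v_i,r)-\kappa\Phi(u_k-v_i-\eta,r)\big].$$
As $u\to v$, only the diagonal entries are singular. Also
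$$\mathcal N_v\sim(-1)^n\Pi\,\Delta(v)\Delta(-v)\prod_k\theta(u_k-v_k).$$
It follows that $\mathcal N_vD_v/\prod_k a(u_k)\to(-1)^n\Pi^2\theta(r)/\theta'(0)$, independently of $\kappa$. So only $D_0$ contributes to the limit, and
$$\mathcal N_v\,\theta(x)F_v(u;x)\Big/\prod_ka(u_k)\ \longrightarrow\ (-1)^n\Pi^2.$$
Comparing with (18) and (23) gives $Z_v/\mathcal N_v\to1$. Since $c_v\to1$, the proposition follows. ∎

**Proof of Theorem 1.** For generic states, Proposition 5 gives the formula for $\langle v|\omega(p)$. Part (b) follows from (18) and (17) with $r=|v|-|u|$. The modes $\nu+2k+1$ vanish because $e^{-i\pi\nu x}\theta(x)F_v$ is 1-periodic. Both formulas extend to all Bethe states by continuity. Taking $k=0$ and $u\to v$ in (b) gives the norm.

For (c), let $0<\operatorname{Im}x<\operatorname{Im}\tau$. In this strip $\Psi=\sum_\mu e^{i\pi\mu x}\Psi_\mu$ and $\Psi^*=\sum_\mu e^{-i\pi\mu x}\Psi^*_\mu$. Each finite sum over $l$ selects one class of modes modulo $L$. By Lemma 3(ii), only one mode survives in the left vector:
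$$\langle\Psi_\nu(v)|=(2/\theta_2(0))^nL\,e^{-i\pi\nu x}Q_v(-y)\,\langle v|.$$
This is the gauge dependence conjectured in [4, §3.6].

In the right vector, the modes that contribute are $\nu+2(k+L'j)$, $j\in\mathbb Z$. They all have $\kappa=e^{i\pi\eta(\mu-\nu)}$. Insert (b), and use (16) with modular parameter $L'\tau$:
$$\sum_{j\in\mathbb Z}\frac{2\pi i\,e^{2\pi i(k+L'j)x}}{e^{2\pi i(r+k\tau+jL'\tau)}-1}=e^{2\pi ikx}\,\Phi(L'x,r+k\tau\,|\,L'\tau).$$
This proves (c) in the strip, and hence for all $x$. ∎

## 7. Proof of Theorem 2

The selection rule follows from Theorem 1(a), because $U_1,U_3$ commute or anticommute with $T_\alpha$ exactly as $\sigma_1,\sigma_3$ do with $\sigma_\alpha$. When the rule is satisfied, $|w|-|v|\notin\Gamma$, so some $w_j$ is not a zero of $Q_v$.

Both norms are nonzero. By Lemma 3(iii), we can therefore deform $(\eta,\xi)$ until both states are generic. By continuity it suffices to treat that case.

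*Step 1: choice of gauge.* Take $p=w_1$. By (18), $\langle w|\Psi(u;x,p)=0$ for all $u$ and $x$.

Let $\psi_\pm(x)=\psi(\pm x)$, where $\psi(x)=e^{-i\pi\nu x}\Psi(v;x,p)$. By (6) and its companion,
$$\langle w|\,Y^\perp\mathcal T(z)X\,\psi_\pm(x)=\langle w|\,X^\perp\mathcal T(z)Y\,\psi_\pm(x)=0.\tag{24}$$
Both $\psi_+$ and $\psi_-$ satisfy (7) and Lemma 1(iii). By (9) and (2), the shifts $x\to x+1$ and $x\to x+\tau$ act on both by $(-1)^{n+\nu}U_3$ and $(-1)^{n+m}U_1$. Define
$$K_\pm(z,x)=\frac{\langle w|\,Y^\perp\mathcal T(z)Y\,\psi_\pm(x)}{(X^\perp Y)^2},\qquad g(s)=\varphi^\perp(s)\sigma_\alpha\varphi(s).$$
In $T_\alpha=\operatorname{tr}(\sigma_\alpha\mathcal T)$, insert $1=(YX^\perp-XY^\perp)/(X^\perp Y)$ on both sides of $\mathcal T$. Two of the four terms vanish by (24). What remains is
$$\langle w|T_\alpha(z)\psi(x)=-g(z-p+x)K_+(z,x)-g(z-p-x)K_-(z,-x).\tag{25}$$

*Step 2: a closed relation for $K_\pm$.* Let $X,Y$ be attached to $(\xi,x)$, where $\xi$ is one of the $\xi_k$. The pair attached to $(\xi-\eta,x+\eta)$ is then $X,Y'$, with $Y'=\varphi(\xi-p-x-2\eta)$.

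Apply $Y^\perp\mathcal T(\xi)Y$ to (7) at $z=\xi-\eta$. The operator $A(\xi-\eta;x-\eta)$ has the covector $Y^\perp$, so its term vanishes by Lemma 1(ii). The other operator is $X^\perp\mathcal T(\xi-\eta)Y'/(X^\perp Y')$. By Lemma 1(ii) again,
$$\Lambda_v(\xi-\eta)\,Y^\perp\mathcal T(\xi)Y\,\psi_\pm(x)=-t\,T(\xi)\;Y^\perp\mathcal T(\xi-\eta)Y'\,\psi_\pm(x+\eta),\qquad t=\frac{X^\perp Y}{X^\perp Y'}.$$
Now apply $\langle w|$. Since $Y-tY'$ is a multiple of $X$, (24) lets us replace $Y^\perp$ on the right by $tY'^\perp$. We obtain
$$\Lambda_v(\xi-\eta)K_\pm(\xi,x)+\Lambda_w(\xi)K_\pm(\xi-\eta,x+\eta)=0.\tag{26}$$

*Step 3: application of Lemma 4.* Put $u=(z,w_2,\dots,w_n)$ and
$$f_\pm(z,x)=e^{i\pi\mu x}\theta(z-p)K_\pm(z,x)=-e^{i\pi\mu x}\langle w|B_0(z)\psi_\pm(x).$$
We check the three hypotheses.

1. The function $f_\pm$ is regular at $z=p$, by Lemma 1(iii). The multipliers and poles of $B_0$ then give property 1.
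2. Property 2 follows from (8) and $2(|u|-|v|)=2(z-p)+(\mu-\nu)\tau+m'-m$.
3. Property 3 is (26), because $\Lambda_w(\xi)=e^{i\pi\mu\eta}\beta(\xi)\,\theta(\xi-\eta-p)/\theta(\xi-p)$.

Hence $f_\pm=C_\pm F_v(u;x)$.

To find $C_\pm$, use (24) to replace $Y^\perp$ by $(Y-X)^\perp=O(z-p)$ in the numerator of $K_\pm$. Then let $z\to p$. Lemma 1(iii) and $(Y-X)^\perp Y=-\theta(x)\theta(z-p)$ give
$$f_\pm(p,x)=-e^{i\pi(\mu\mp\nu)x}\,\frac{a(p)}{\theta(x)}\,\langle w|\Psi(v;\pm x,p-\eta).$$
At $z=p$ we have $u=w$. Applying (18) to the state $w$, we get
$$C_\pm F_v(w;x)=\mp\,c_w\mathcal N_w\,a(p)Q_w(p-\eta)\,e^{i\pi(\mu\mp\nu)x}F_w(v;\pm x).$$
Take residues at $x=-n\eta$ using (15). The upper sign produces $e^{i\pi\nu n\eta}\prod_j a(v_j)$, and the lower sign produces $e^{-i\pi\nu n\eta}\prod_j d(v_j)$. Both equal $\mathcal N_v$. Since $\mathcal N_w=e^{i\pi\mu n\eta}\prod_ja(w_j)$, we find
$$C_+=C_-=C:=-c_w\mathcal N_v\,a(p)\,Q_w(p-\eta).$$

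*Step 4: the mean over $x$.* By the duplication formulas, for $\alpha=1,2,3$ the function $g(s)$ equals
$$-\theta_4(0)\theta_4(s),\qquad i\theta_3(0)\theta_3(s),\qquad\theta_2(0)\theta_2(s).$$
Under the selection rule, each of these can be written as
$$g(s)=g_\alpha\,e^{i\pi(\mu-\nu)s}\,\frac{\theta(s+|w|-|v|)}{\theta(|w|-|v|)}.$$
Put $I(x)=e^{-i\pi\nu x}\theta(x+|u|-|v|)F_v(u;x)$. Then (25) becomes
$$\langle w|T_\alpha(z)\psi(x)=-\frac{C\,g_\alpha\,e^{i\pi(\mu-\nu)(z-p)}}{\theta(|w|-|v|)\,\theta(z-p)}\,\big(I(x)+I(-x)\big).$$

By (18) and Proposition 5, $F_v$ does not depend on $r$. So we may let $r\to0$ in (17) with $k=0$, which gives $\mathsf M[I(x)]=S_v(u)$. The mean of $I(-x)$ differs from this by
$$2\pi i\sum_{j=-n}^n\operatorname*{Res}_{x=-j\eta}I=2\pi i\,D_v(u;0,1)=0.$$
Finally, $\mathsf M\psi=Q_v(p)|v\rangle$ with $p=w_1$. Dividing by $Q_v(w_1)$ gives the formula of Theorem 2. ∎

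## 8. Checks and scope

For $N=2$, evaluating (3) at $\xi_1$ and $\xi_2$ gives
$$c_v=\frac{e^{i\pi\nu(2v-\eta)}\,d(v)}{2\theta'(0)\theta(\eta)}\,\partial_z\log\frac{a(z)}{d(z)}\Big|_{z=v}.$$
With this value, our $\phi_2$ is exactly the expression inferred from computer calculations in [4, Appendix B].

For $N=2$ and $\xi_1=\xi_2=0$, the roots $v=-\eta/2$ and $w=v+1/2$ give the states $|{+-}\rangle\mp|{-+}\rangle$. Theorem 2 gives
$$\langle v|\sigma_3^{(1)}|w\rangle\langle w|\sigma_3^{(1)}|v\rangle=\langle v|v\rangle\langle w|w\rangle,$$
as it must.

The hypothesis of nonzero norm holds on a dense open subset of each family (3). Indeed, at $\rho=0$ the Gaudin matrix is diagonal and invertible.

We have not treated odd $N$, singular solutions with $v_i-v_j\in\{0,\eta\}+\Gamma$ for some $i\ne j$, or the completeness of the Bethe states.

## References

1. R. J. Baxter, Ann. Phys. 76 (1973) 1, 25, 48.
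2. L. A. Takhtajan, L. D. Faddeev, Russian Math. Surveys 34:5 (1979) 11.
3. Y. Fujii, M. Wadati, *Gaudin hypothesis for the XYZ spin chain*, arXiv:cond-mat/9908326.
4. N. Slavnov, A. Zabrodin, A. Zotov, *Scalar products of Bethe vectors in the 8-vertex model*, JHEP 06 (2020) 123, arXiv:2005.11224.
5. G. Kulkarni, N. A. Slavnov, arXiv:2303.02439, arXiv:2306.12932, arXiv:2308.15748.
6. N. Kitanine, J. M. Maillet, V. Terras, Nucl. Phys. B 554 (1999) 647.
7. D. Levy-Bencheton, V. Terras, arXiv:1212.0246.
8. G. Niccoli, V. Terras, SciPost Phys. 19 (2025) 090; see also arXiv:2507.20299.
9. Y. Jiang, Y.-C. Liu, Y. Miao, Z.-X. Tan, *Complete spectrum of the XYZ spin chain from a Q-system*, arXiv:2612.10846.
10. G. Felder, A. Varchenko, Nucl. Phys. B 480 (1996) 485.
11. S. Belliard, N. A. Slavnov, JHEP 10 (2019) 103.
12. G. P. Pronko, Yu. G. Stroganov, J. Phys. A 32 (1999) 2333.
13. V. E. Korepin, Commun. Math. Phys. 86 (1982) 391.
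14. F. Göhmann, V. E. Korepin, J. Phys. A 33 (2000) 1199; J. M. Maillet, V. Terras, Nucl. Phys. B 575 (2000) 627.
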